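\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{\textbf{A short justification of the Ostrovsky equation for long waves under a weak Coriolis forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Melinand's theorem justifying the Ostrovsky equation as a long wave limit of the Boussinesq-Coriolis equations. After an exact change of unknown, both models belong to one class of symmetric systems, and a single energy inequality yields existence, uniqueness and stability for both. We then correct the traveling wave by an explicit term in the elevation, so that no evolution equation for correctors and no secular growth estimate are needed. The assumptions and the time scale are those of the original theorem. The error is controlled in $H^{1}$, transverse velocity included. As a consequence, convergence also holds without any assumption on the antiderivatives of the data.
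\end{abstract}

\section{Introduction}

We consider long gravity waves traveling in one space dimension at the surface of a rotating fluid over a flat bottom. In dimensionless variables, $\zeta$ is the surface elevation, and $u$, $v$ are the longitudinal and transverse components of the depth-averaged velocity. The flow depends on the shallowness parameter $\mu$, the nonlinearity parameter $\varepsilon$ and the Rossby number $\text{Ro}$. In the weak rotation regime
\begin{equation*}
0 < \mu \leq \mu_{0}, \qquad \varepsilon = \mu, \qquad \frac{\varepsilon}{\text{Ro}} = \sqrt{\mu},
\end{equation*}
it is described by the Boussinesq-Coriolis equations
\begin{equation}\label{boussi}
\left\{
\begin{aligned}
&\partial_{t} \zeta + \partial_{x} \left( [1+\mu \zeta] u \right) = 0,\\
&\left(1- \frac{\mu}{3} \partial_{x}^{2} \right) \partial_{t} u + \partial_{x} \zeta + \mu u \partial_{x} u - \sqrt{\mu}\, v = 0,\\
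&\partial_{t} v + \mu u \partial_{x} v + \sqrt{\mu}\, u = 0.
\end{aligned}
\right.
\end{equation}
For a wave going to the right, one expects $\zeta$ and $u$ to be close to $k(x-t,\mu t)$, where $k = k(\xi,\tau)$ solves the Ostrovsky equation (\cite{ostrovsky})
\begin{equation}\label{ostrov}
\partial_{\tau} k + \frac{3}{2} k \partial_{\xi} k + \frac{1}{6} \partial_{\xi}^{3} k = \frac{1}{2} \partial_{\xi}^{-1} k.
\end{equation}
This is the main theorem of Melinand in \cite{melinand} (Theorem 3.9; numbers refer to the arXiv version). For $0 \leq t \leq T/\mu$, it bounds the error in $L^{\infty}$ by a constant times
\begin{equation*}
(1+\sqrt{\mu}\, t) \frac{\mu t}{1+t} + \mu^{\frac{3}{2}} t.
\end{equation*}
The proof in \cite{melinand} has three ingredients. The first is a large time existence and stability theory for \eqref{boussi}, based on a symmetrizer that depends on the solution. The second is the Cauchy theory for \eqref{ostrov} of \cite{linares_milanes} and \cite{varlamov_liu}. The third is a WKB expansion whose correctors solve a forced wave system. These correctors and their derivatives in the slow time are estimated with a secular growth lemma from \cite{lannes}.

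Our goal is to prove the same theorem more simply. We replace the first two ingredients by one elementary proposition, proved below and applied to both equations. We replace the third by an explicit formula, built on the damped antiderivative
\begin{equation*}
\left(\partial_{\xi} + \sqrt{\mu} \right)^{-1} \left( \frac{1}{2} \partial_{\xi}^{-1} k - \frac{1}{6} \partial_{\xi}^{3} k \right),
\end{equation*}
whose estimates are read off from the symbol. Apart from the Cauchy-Lipschitz theorem, Gronwall's lemma and basic properties of Sobolev spaces, no outside result is used.

The paper has three steps. Subsection \ref{useful} contains the proposition on symmetric systems. In Section \ref{sec_boussi} we write \eqref{boussi} in that form. In Section \ref{sec_ostrov} we solve \eqref{ostrov}, construct the approximate solution and prove the main result, Theorem \ref{main}.

\subsection{Notations}

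- Functions are real valued, or $\R^{d}$-valued, and the space variable ranges over $\R$. The $L^{2}$ scalar product is $(\cdot,\cdot)_{2}$, and $D = -i \partial_{x}$.

- Sobolev exponents are integers. We set $(f,g)_{H^{s}} = \sum_{m=0}^{s} (\partial_{x}^{m} f, \partial_{x}^{m} g)_{2}$ and write $|\cdot|_{H^{s}}$ for the norm. For $s \geq 1$, $H^{s}$ is an algebra and $|f|_{L^{\infty}} \leq |f|_{H^{s}}$.

- The space $\partial_{x}^{j} H^{s}$ consists of the functions $f = \partial_{x}^{j} F$ with $F \in H^{s}$. This $F$ is unique and is denoted $\partial_{x}^{-j} f$. The norm of $f$ in this space is $|F|_{H^{s}}$.

- We write $C(\cdot)$ for a positive constant that is nondecreasing in its arguments.

\subsection{A useful result on symmetric systems}\label{useful}

Let $\kappa > 0$. We consider systems for $U(t,x) \in \R^{d}$ of the form
\begin{equation}\label{sym}
M \partial_{t} U + L U + \kappa A(U) \partial_{x} U = R.
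\end{equation}
Here $M = \text{diag}(1 - \alpha_{i} \partial_{x}^{2})$ with constants $\alpha_{i} \geq 0$, and $A$ is a linear map from $\R^{d}$ to the real symmetric matrices. The operator $L$ is a Fourier multiplier preserving real functions, whose symbol is continuous and skew-Hermitian on $\R \setminus \{0\}$. The energy space $X^{s}$ is defined by the norm
\begin{equation*}
|U|_{X^{s}} = |M^{\frac{1}{2}} U|_{H^{s}} \geq |U|_{H^{s}}.
\end{equation*}
Since $M^{-\frac{1}{2}} L M^{-\frac{1}{2}}$ has a skew-Hermitian symbol, the multipliers $S(t) = \exp(-t M^{-1} L)$ form a strongly continuous group of isometries of each $X^{s}$. Given $R \in \CC([0,t_{*}];H^{1})$, a solution of \eqref{sym} is a function $U \in \CC([0,t_{*}];X^{2})$ that satisfies Duhamel's formula, that is
\begin{equation}\label{duhamel}
\frac{d}{dt} \big( S(-t) U \big) = S(-t) M^{-1} \big( R - \kappa A(U) \partial_{x} U \big) \quad \text{in } X^{1}.
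\end{equation}
When $LU \in \CC([0,t_{*}];L^{2})$, this is equivalent to \eqref{sym} in the usual sense. The next proposition is an instance of the classical energy method (see for instance \cite{majda}). Its constants do not depend on $M$ or $L$.

\begin{prop}\label{energy}
Let $B > 0$.

(i) Let $U$ and $\tilde{U}$ solve \eqref{sym} on $[0,t_{*}]$ with right-hand sides $R$ and $\tilde{R}$, and assume that both solutions are bounded by $B$ in $H^{2}$. Then, with $c$ depending only on $A$,
\begin{equation*}
|(U - \tilde{U})(t)|_{X^{1}} \leq e^{c \kappa B t} \left( |(U-\tilde{U})(0)|_{X^{1}} + \int_{0}^{t} |(R - \tilde{R})(t')|_{H^{1}} \, dt' \right).
\end{equation*}

(ii) Let $s \geq 3$, $|U^{0}|_{X^{s}} \leq B$ and $R=0$. There is $T > 0$, depending only on $A$, $s$ and $B$, such that \eqref{sym} has a unique solution on $[0,T/\kappa]$ with initial data $U^{0}$. It is continuous and bounded by $2B$ in $X^{s-1}$.
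\end{prop}

\begin{proof}
Both points rest on the following inequality, valid for $s \geq 2$, $j \leq s$ and $W \in H^{j+1}$, with $c$ depending only on $A$ and $s$:
\begin{equation}\label{key}
\left| \left( A(U) \partial_{x} W, W \right)_{H^{j}} \right| \leq c \, |U|_{H^{s}} |W|_{H^{j}}^{2}.
\end{equation}
By Leibniz's rule, we have to bound $(A(\partial_{x}^{i} U) \partial_{x}^{m+1-i} W, \partial_{x}^{m} W)_{2}$ for $0 \leq i \leq m \leq j$. If $i = 1$, we put $\partial_{x} U$ in $L^{\infty}$. If $i \geq 2$, we put $\partial_{x}^{m+1-i} W$ in $L^{\infty}$. If $i=0$, the term equals $-\frac{1}{2} (A(\partial_{x} U) \partial_{x}^{m} W, \partial_{x}^{m} W)_{2}$ by symmetry, and we argue as for $i=1$.

(i) Let $E = U - \tilde{U}$. As $S(-t)$ is an isometry, \eqref{duhamel} and \eqref{key} give
\begin{align*}
\frac{1}{2} \frac{d}{dt} |E|_{X^{1}}^{2} &= \left( R - \tilde{R} - \kappa A(U) \partial_{x} E - \kappa A(E) \partial_{x} \tilde{U}, E \right)_{H^{1}}\\
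&\leq |R - \tilde{R}|_{H^{1}} |E|_{X^{1}} + c \kappa B |E|_{X^{1}}^{2},
\end{align*}
and Gronwall's lemma applies.

(ii) Let $J_{n} = \mathbf{1}_{|D| \leq n}$. We replace $A(U) \partial_{x} U$ by $J_{n} (A(U) \partial_{x} U)$ and $U^{0}$ by $J_{n} U^{0}$. Then \eqref{duhamel} is a locally Lipschitz differential equation for $S(-t)U$ in $J_{n} L^{2}$. By \eqref{key}, the corresponding solution $U_{n}$ satisfies
\begin{equation*}
\frac{1}{2} \frac{d}{dt} |U_{n}|_{X^{s}}^{2} = - \kappa \left( A(U_{n}) \partial_{x} U_{n}, U_{n} \right)_{H^{s}} \leq c \kappa |U_{n}|_{X^{s}}^{3}.
\end{equation*}
Hence it exists on $[0,T/\kappa]$ with $T = 1/(2cB)$, and $|U_{n}|_{X^{s}} \leq 2B$ there. Moreover, $U_{n}$ solves \eqref{sym} with right-hand side $\kappa (1-J_{n}) (A(U_{n}) \partial_{x} U_{n})$, which is $\mathcal{O}(1/n)$ in $H^{1}$ because $s \geq 3$. By (i), $(U_{n})$ is a Cauchy sequence in $\CC([0,T/\kappa];X^{1})$, and by interpolation in $\CC([0,T/\kappa];X^{s-1})$. Its limit satisfies \eqref{duhamel} with $R=0$. Uniqueness follows from (i).
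\end{proof}

\section{Boussinesq-Coriolis equations under a weak rotation}\label{sec_boussi}

In this part we solve \eqref{boussi} over times of order $1/\mu$. Without rotation, existence on this time scale is known for large families of Boussinesq systems (\cite{saut_xu}, \cite{burtea}), and Bona, Colin and Lannes (\cite{bona_colin_lannes}) symmetrize such systems up to $\mathcal{O}(\mu^{2})$ by a nonlinear change of the velocity. For \eqref{boussi} there is an exact symmetrization. It is the usual one of isentropic gas dynamics, where the sound speed is taken as an unknown (see for instance \cite{makino_ukai_kawashima}).

\subsection{A symmetric formulation}

When the depth $h = 1+\mu \zeta$ is positive, we define $\eta$ by $\sqrt{h} = 1 + \frac{\mu}{2} \eta$, so that
\begin{equation}\label{eta}
\eta = \frac{2 \zeta}{1 + \sqrt{1+\mu \zeta}}, \qquad \zeta = \eta + \frac{\mu}{4} \eta^{2}.
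\end{equation}
We substitute the second formula in \eqref{boussi} and divide the first equation by $1+\frac{\mu}{2} \eta$. This gives
\begin{equation}\label{boussi_sym}
\left\{
\begin{aligned}
&\partial_{t} \eta + \partial_{x} u + \mu \left( u \partial_{x} \eta + \tfrac{1}{2} \eta \partial_{x} u \right) = 0,\\
&\left(1- \tfrac{\mu}{3} \partial_{x}^{2} \right) \partial_{t} u + \partial_{x} \eta - \sqrt{\mu}\, v + \mu \left( \tfrac{1}{2} \eta \partial_{x} \eta + u \partial_{x} u \right) = 0,\\
&\partial_{t} v + \sqrt{\mu}\, u + \mu u \partial_{x} v = 0.
\end{aligned}
\right.
\end{equation}
Conversely, any solution of \eqref{boussi_sym} yields a solution of \eqref{boussi} through $\zeta = \eta + \frac{\mu}{4} \eta^{2}$. System \eqref{boussi_sym} is \eqref{sym} for $U = (\eta,u,v)^{t}$, with $\kappa = \mu$, $R=0$, $M = \text{diag}(1, 1-\frac{\mu}{3} \partial_{x}^{2}, 1)$ and
\begin{equation*}
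L = \begin{pmatrix} 0 & \partial_{x} & 0 \\ \partial_{x} & 0 & -\sqrt{\mu} \\ 0 & \sqrt{\mu} & 0 \end{pmatrix}, \qquad
A(U) = \begin{pmatrix} u & \frac{\eta}{2} & 0 \\ \frac{\eta}{2} & u & 0 \\ 0 & 0 & u \end{pmatrix}.
\end{equation*}
Here $|U|_{X^{s}}^{2} = |U|_{H^{s}}^{2} + \frac{\mu}{3} |\partial_{x} u|_{H^{s}}^{2}$.

\subsection{Large time existence}

\begin{prop}\label{existence_boussi}
Let $0 < \mu \leq \mu_{0}$. Consider initial data for \eqref{boussi} of norm at most $B$ in $H^{3} \times H^{4} \times H^{3}$, with depth at least $h_{\min} > 0$. There is $T > 0$, depending only on $B$, $\mu_{0}$ and $h_{\min}$, such that \eqref{boussi} has a unique solution in $\CC([0,T/\mu]; H^{2} \times H^{3} \times H^{2})$ with these data. This solution is classical, its depth is positive, $U = (\eta,u,v)^{t}$ solves \eqref{boussi_sym}, and on $[0,T/\mu]$
\begin{equation}\label{bound_U}
|U|_{H^{2}} + |\partial_{t} \eta|_{H^{1}} \leq C \left( B, \mu_{0}, \frac{1}{h_{\min}} \right).
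\end{equation}
\end{prop}

\begin{proof}
By \eqref{eta} and the chain rule, $|U(0)|_{X^{3}} \leq C(B,\mu_{0},1/h_{\min})$. Proposition \ref{energy} with $s=3$ gives a solution of \eqref{boussi_sym}, hence of \eqref{boussi}, and the bound on $U$. The equations then give the bound on $\partial_{t} \eta$, and show that $\partial_{t} U$ is continuous with values in $H^{1} \times H^{3} \times H^{1}$. Thus the solution is classical.

For any solution of \eqref{boussi} in the stated class, $(\partial_{t} + \mu u \partial_{x}) h = - \mu h \partial_{x} u$. Integrating along characteristics, we get $h \geq h_{\min} \exp ( - \mu \int_{0}^{t} |\partial_{x} u|_{L^{\infty}} )$. So \eqref{eta} defines a solution of \eqref{boussi_sym} in $\CC([0,T/\mu];X^{2})$, which is unique by Proposition \ref{energy}.
\end{proof}

\section{The Ostrovsky approximation}\label{sec_ostrov}

For the KdV approximation without rotation we refer to \cite{bona_colin_lannes} and Chapter 7 in \cite{lannes}. With rotation, the WKB method of \cite{melinand} was extended to weakly transverse waves in \cite{melinand_kp}. Earlier, Khusnutdinova, Moore and Pelinovsky (\cite{kmp}) had justified Ostrovsky equations from a scalar Boussinesq equation in the periodic setting, where $\partial_{x}^{-1}$ is bounded on mean free functions. On the line it is unbounded, and low frequencies require some care (see Remark \ref{why_damping}).

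\subsection{The Ostrovsky equation}

We need $k$, its antiderivative, and one time derivative of each. The idea of using Duhamel's formula for the time derivative comes from Proposition 3.8 in \cite{melinand}.

\begin{prop}\label{existence_ostrov}
Let $k^{0} \in \partial_{x}^{2} H^{10}$. There is $T>0$, depending only on an upper bound for $|k^{0}|_{H^{8}}$, such that \eqref{ostrov} has a unique solution $k \in \CC([0,T];\partial_{x} H^{4})$ with initial data $k^{0}$. Both $k$ and $K = \partial_{\xi}^{-1} k$ belong to $\CC([0,T];H^{7}) \cap \CC^{1}([0,T];H^{4})$, with norms at most $C(|\partial_{x}^{-2} k^{0}|_{H^{10}})$. In particular, $k$ is a classical solution.
\end{prop}

\begin{proof}
Equation \eqref{ostrov} is \eqref{sym} with $M = 1$, $\kappa = 1$, $A(k) = \frac{3}{2} k$ and $L = \frac{1}{6} \partial_{\xi}^{3} - \frac{1}{2} \partial_{\xi}^{-1}$. Proposition \ref{energy} with $s=8$ gives uniqueness, a time $T \leq 1$ and a solution $k \in \CC([0,T];H^{7})$ of Duhamel's formula. That formula says that $k = \partial_{\xi} K$, where
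\begin{equation*}
K(\tau) = S(\tau) \partial_{\xi}^{-1} k^{0} - \frac{3}{4} \int_{0}^{\tau} S(\sigma) \, k^{2}(\tau - \sigma) \, d\sigma.
\end{equation*}
Hence $K \in \CC([0,T];H^{7})$ and $Lk \in \CC([0,T];H^{4})$. So \eqref{ostrov} holds in the usual sense and $k \in \CC^{1}([0,T];H^{4})$. Since $L \partial_{\xi}^{-1} k^{0} \in H^{6}$, we may now differentiate $K$ in $H^{4}$:
\begin{equation}\label{K_tau}
\partial_{\tau} K = S(\tau) \left( \frac{1}{2} \partial_{\xi}^{-2} k^{0} - \frac{1}{6} \partial_{\xi}^{2} k^{0} - \frac{3}{4} (k^{0})^{2} \right) - \frac{3}{2} \int_{0}^{\tau} S(\sigma) \, (k \partial_{\tau} k)(\tau - \sigma) \, d\sigma.
\end{equation}
As $S$ is isometric, the bound on $k$ gives in turn the bounds on $K$, $\partial_{\tau} k$ and $\partial_{\tau} K$.
\end{proof}

\subsection{An explicit approximate solution}

We fix $k^{0} \in \partial_{x}^{2} H^{10}$, $v^{0} \in \partial_{x} H^{6}$ and $0 < \mu \leq \mu_{0}$ such that $1+\mu k^{0} \geq h_{\min} > 0$. The initial data for \eqref{boussi} are $(k^{0},k^{0},\sqrt{\mu}\, v^{0})$. Those for \eqref{boussi_sym} are then $U^{0} = (\eta^{0},k^{0},\sqrt{\mu}\, v^{0})^{t}$, where $\eta^{0}$ is given by \eqref{eta} with $\zeta = k^{0}$. We let $T \leq 1$ be the smaller of the times in Propositions \ref{existence_boussi} and \ref{existence_ostrov}. Until the end of the proof of Theorem \ref{main}, $C$ stands for a constant of the form
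\begin{equation}\label{constant}
C = C \left( \mu_{0}, \frac{1}{h_{\min}}, |\partial_{x}^{-2} k^{0}|_{H^{10}}, |\partial_{x}^{-1} v^{0}|_{H^{6}} \right).
\end{equation}
In formulas involving $(t,x)$, functions of $(\xi,\tau)$ are evaluated at $(x-t,\mu t)$.

If we insert $(k,k,\sqrt{\mu} K)$ in \eqref{boussi_sym}, the terms of order $\mu$ in the first two equations are $\mu f$ and $-\mu f$, where, by \eqref{ostrov},
\begin{equation}\label{f}
f = \partial_{\tau} k + \frac{3}{2} k \partial_{\xi} k = \frac{1}{2} K - \frac{1}{6} \partial_{\xi}^{3} k.
\end{equation}
Adding $\mu \partial_{\xi}^{-1} f$ to $\eta$ would cancel both of them. We use instead the damped antiderivative
\begin{equation}\label{a}
a = \left( \partial_{\xi} + \sqrt{\mu} \right)^{-1} f.
\end{equation}
At the frequency $\theta$, the symbol of this operator has modulus at most $\min(|\theta|^{-1}, \mu^{-\frac{1}{2}})$. We combine the first bound with the first expression in \eqref{f}, and the second bound with the second expression. By Proposition \ref{existence_ostrov}, we get
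\begin{equation}\label{bound_a}
|a|_{H^{2}} \leq \left| \partial_{\tau} K + \tfrac{3}{4} k^{2} \right|_{H^{2}} \leq C, \qquad
\sqrt{\mu} \, |\partial_{\tau} a|_{H^{1}} \leq \left| \tfrac{1}{2} \partial_{\tau} K - \tfrac{1}{6} \partial_{\xi}^{3} \partial_{\tau} k \right|_{H^{1}} \leq C.
\end{equation}

It remains to match the initial data. We do this with a steady geostrophic flow $(\mu G, 0, \sqrt{\mu}\, G')$ and an initial layer $\mu e^{-t} r$ in the elevation, where
\begin{equation*}
G = \partial_{x}^{-1} v^{0} - \partial_{x}^{-2} k^{0}, \qquad r = - \frac{1}{4} (\eta^{0})^{2} - a(\cdot,0) - G.
\end{equation*}
These functions depend only on $x$, and $|G|_{H^{3}} + |r|_{H^{2}} \leq C$. Our approximate solution is
\begin{equation}\label{ansatz}
U_{app} = \begin{pmatrix} k + \mu p \\ k \\ \sqrt{\mu} \, (K + G') \end{pmatrix}, \qquad p(t,x) = a(x-t,\mu t) + G(x) + e^{-t} r(x).
\end{equation}
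Its leading terms, including the third component, are those of \cite{melinand}. The function $p$ takes the place of the two correctors used there for $\zeta$ and $u$.

\begin{lemma}\label{consistency}
We have $U_{app}(0) = U^{0}$. On $[0,T/\mu]$, $U_{app}$ solves \eqref{boussi_sym} with a right-hand side $R$, and
\begin{equation*}
|U_{app}|_{H^{2}} + |p|_{H^{2}} + |\partial_{t} p|_{H^{1}} \leq C, \qquad |R(t)|_{H^{1}} \leq C \left( \mu e^{-t} + \mu^{\frac{3}{2}} \right).
\end{equation*}
\end{lemma}

\begin{proof}
At $t=0$ we have $p = -\frac{1}{4} (\eta^{0})^{2}$ and $K + G' = v^{0}$, so $U_{app}(0) = U^{0}$ by \eqref{eta}. The first estimate follows from \eqref{bound_a} and Proposition \ref{existence_ostrov}. Substituting \eqref{ansatz} in \eqref{boussi_sym} and using \eqref{f}, we find
\begin{align*}
R_{1} &= \mu \left( \partial_{t} p + f \right) + \mu^{2} \left( k \partial_{x} p + \tfrac{1}{2} p \partial_{\xi} k \right),\\
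R_{2} &= \mu \left( \partial_{x} p - f - G' \right) + \mu^{2} \left( \tfrac{1}{2} \partial_{x} (kp) + \tfrac{\mu}{2} p \partial_{x} p - \tfrac{1}{3} \partial_{\xi}^{2} \partial_{\tau} k \right),\\
R_{3} &= \mu^{\frac{3}{2}} \left( \partial_{\tau} K + k^{2} + k G'' \right).
\end{align*}
The factors of $\mu^{2}$ and $\mu^{\frac{3}{2}}$ are bounded by $C$ in $H^{1}$. Since $f = \partial_{\xi} a + \sqrt{\mu}\, a$, the factors of $\mu$ are
\begin{equation*}
\partial_{t} p + f = \sqrt{\mu}\, a + \mu \partial_{\tau} a - e^{-t} r, \qquad \partial_{x} p - f - G' = - \sqrt{\mu}\, a + e^{-t} r'.
\end{equation*}
By \eqref{bound_a}, their $H^{1}$ norms are at most $C (\sqrt{\mu} + e^{-t})$. Finally, $U_{app}$ and $R$ are continuous in time, with values in $X^{2}$ and $H^{1}$ respectively, by Proposition \ref{existence_ostrov}.
\end{proof}

\begin{remark}\label{why_damping}
Without the damping in \eqref{a}, $\partial_{\tau} a$ would contain $\partial_{\xi}^{-1} \partial_{\tau} K$, which need not be in $L^{2}$. Indeed, let $k^{0} = \varphi'''$ with $\varphi \neq 0$ smooth and compactly supported. By \eqref{K_tau}, $\partial_{\tau} K(\cdot,0)$ is integrable, with integral $-\frac{3}{4} \int (k^{0})^{2} \neq 0$. A damping $\delta$ produces residuals of sizes $\mu \delta$ and $\mu^{2}/\delta$, which explains the choice $\delta = \sqrt{\mu}$.
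\end{remark}

\subsection{Full justification of the Ostrovsky equation}

The following statement contains Theorem 3.9 in \cite{melinand}.

\begin{thm}\label{main}
Let $k^{0} \in \partial_{x}^{2} H^{10}(\R)$, $v^{0} \in \partial_{x} H^{6}(\R)$ and $\mu_{0}, h_{\min} > 0$. There is $T > 0$, depending only on $\mu_{0}$, $h_{\min}$ and an upper bound for $|k^{0}|_{H^{8}} + |v^{0}|_{H^{3}}$, such that the following holds for every $0 < \mu \leq \mu_{0}$ with $1 + \mu k^{0} \geq h_{\min}$.

(i) System \eqref{boussi} has a classical solution $(\zeta_{B},u_{B},v_{B})$ on $[0,T/\mu]$ with initial data $(k^{0},k^{0},\sqrt{\mu}\, v^{0})$. It is unique in $\CC([0,T/\mu]; H^{2} \times H^{3} \times H^{2})$.

(ii) Equation \eqref{ostrov} has a classical solution $k$ on $[0,T]$ with initial data $k^{0}$. It is unique in $\CC([0,T];\partial_{x} H^{4})$.

(iii) Set $\zeta_{Ost}(t,x) = u_{Ost}(t,x) = k(x-t,\mu t)$ and
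\begin{equation*}
v_{Ost}(t,x) = \sqrt{\mu} \left( \partial_{\xi}^{-1} k(x-t,\mu t) + v^{0}(x) - \partial_{x}^{-1} k^{0}(x) \right).
\end{equation*}
Then, for $0 \leq t \leq T/\mu$ and with $C$ as in \eqref{constant},
\begin{equation}\label{error}
\left| (\zeta_{B},u_{B},v_{B})(t) - (\zeta_{Ost},u_{Ost},v_{Ost})(t) \right|_{H^{1}} \leq C \left( \frac{\mu t}{1+t} + \mu^{\frac{3}{2}} t \right).
\end{equation}
In particular,
\begin{equation}\label{error_infty}
\left| (\zeta_{B},u_{B}) - (\zeta_{Ost},u_{Ost}) \right|_{L^{\infty}([0,t] \times \R)} \leq C \left( (1+\sqrt{\mu}\, t) \frac{\mu t}{1+t} + \mu^{\frac{3}{2}} t \right).
\end{equation}
\end{thm}

\begin{proof}
Points (i) and (ii) are Propositions \ref{existence_boussi} and \ref{existence_ostrov}. Let $U = (\eta,u_{B},v_{B})^{t}$ be the solution of \eqref{boussi_sym}. The functions $U$ and $U_{app}$ have the same initial data and are bounded by $C$ in $H^{2}$. Since $\mu t \leq 1$, Proposition \ref{energy} (i) and Lemma \ref{consistency} give
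\begin{equation*}
|(U - U_{app})(t)|_{H^{1}} \leq C \int_{0}^{t} \left( \mu e^{-t'} + \mu^{\frac{3}{2}} \right) dt' \leq C \left( \mu \min(1,t) + \mu^{\frac{3}{2}} t \right).
\end{equation*}
The last two components of $U - U_{app}$ are $u_{B} - u_{Ost}$ and $v_{B} - v_{Ost}$. For the elevation, \eqref{eta} gives
\begin{equation*}
\zeta_{B} - \zeta_{Ost} = (\eta - k - \mu p) + \mu q, \qquad q = p + \frac{1}{4} \eta^{2},
\end{equation*}
and the first term is the first component of $U - U_{app}$. The function $q$ vanishes at $t=0$, and $|q|_{H^{1}} + |\partial_{t} q|_{H^{1}} \leq C$ by \eqref{bound_U} and Lemma \ref{consistency}. Hence $|q(t)|_{H^{1}} \leq C \min(1,t)$. As $\min(1,t) \leq \frac{2t}{1+t}$, this proves \eqref{error}. The right-hand side of \eqref{error} increases with $t$, so \eqref{error_infty} follows from the embedding of $H^{1}$ in $L^{\infty}$.
\end{proof}

The error is therefore $\mathcal{O}(\mu)$ over times $\mathcal{O}(1/\sqrt{\mu})$, and $\mathcal{O}(\sqrt{\mu})$ up to the time $T/\mu$. The comparison of the Boussinesq-Coriolis equations with the water waves equations is a separate result (Theorem 2.19 in \cite{melinand}), which we neither use nor reprove.

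It is suggested in \cite{melinand} that the assumptions on the antiderivatives of the data could be weakened by following Ben Youssef and Lannes (\cite{benyoussef_lannes}). These authors cut off low frequencies in the KP approximation, and the damping in \eqref{a} is in the same spirit. Since the constants in Proposition \ref{energy} involve no antiderivative, a truncation of the data removes these assumptions altogether, at the price of the rate.

\begin{cor}
Let $k^{0} \in H^{8}(\R)$ and $v^{0} \in H^{5}(\R)$. There are $T, \mu_{0} > 0$ such that point (i) of Theorem \ref{main} holds for $0 < \mu \leq \mu_{0}$, equation \eqref{ostrov} has a solution $k \in \CC([0,T];H^{7})$ in the sense of \eqref{duhamel} with initial data $k^{0}$, and
\begin{equation*}
\lim_{\mu \to 0} \; \sup_{0 \leq t \leq T/\mu} \left| (\zeta_{B},u_{B})(t) - (\zeta_{Ost},u_{Ost})(t) \right|_{H^{1}} = 0.
\end{equation*}
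\end{cor}

\begin{proof}
For $\delta > 0$, let $(k^{0}_{\delta},v^{0}_{\delta}) = \mathbf{1}_{|D| \geq \delta} (k^{0},v^{0}) \in \partial_{x}^{2} H^{10} \times \partial_{x} H^{6}$. This truncation does not increase Sobolev norms. We choose $\mu_{0}$ with $\mu_{0} |k^{0}|_{H^{1}} \leq \frac{1}{2}$, so that all the initial depths are at least $\frac{1}{2}$. Propositions \ref{energy} and \ref{existence_boussi} give solutions $k$, $U$ for the original data and $k_{\delta}$, $U_{\delta}$ for the truncated data, with $T$ and the $H^{2}$ bounds independent of $\delta$ and $\mu$. By \eqref{eta}, $\zeta - \eta = \mathcal{O}(\mu)$ in $H^{1}$ for all these solutions. In particular,
\begin{equation*}
|(U - U_{\delta})(0)|_{X^{1}} \leq C \left( |k^{0} - k^{0}_{\delta}|_{H^{1}} + \sqrt{\mu} \right),
\end{equation*}
where $C$ is now independent of $\delta$ and $\mu$. We apply Proposition \ref{energy} (i) to $U - U_{\delta}$ and to $k - k_{\delta}$, and Theorem \ref{main} to the truncated data. The supremum in the statement is then at most $C |k^{0} - k^{0}_{\delta}|_{H^{1}} + C_{\delta} \sqrt{\mu}$, with $C_{\delta}$ independent of $\mu$. We let $\mu \to 0$ and then $\delta \to 0$.
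\end{proof}

\footnotesize
\normalsize

\end{document}
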